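# Handleslide triviality of the links L(3,2;4/d), and a reciprocity law for Meier–Zupan links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diao proved that the R-links $L(3,2;4/d)$ are stably handleslide trivial. We show that no stabilization is needed, so these links satisfy the Generalized Property R Conjecture itself. We also prove a three-parameter reciprocity law between links associated to different generalized square knots. It settles a conjecture of Diao, Pan and Yan, and shows that the analogue of Diao's theorem for $L(5,2;4/d)$ is equivalent to the stable triviality of all the Gompf–Scharlemann–Thompson links $L_n$. Finally, we remove the stabilization from the tunnel number criterion of Meier, Schirmer and Zupan.

## 1. Introduction

An *R-link* is an $n$-component framed link in $S^3$ on which surgery gives $\#^nS^1\times S^2$. Its framings and linking numbers are zero. Write $L\sim L'$ if two framed links are related by handleslides. Write $L\approx L'$ if they are so related after adding split 0-framed unlinks. A link is *trivial* if it is $\sim$ a 0-framed unlink, and *stably trivial* if it is $\approx$ one. The Generalized Property R Conjecture says that every R-link is trivial.

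Building on [GST] and [S], Meier and Zupan [MZ1] constructed R-links $L(p,q;c/d)$, with $c$ even, in the fiber of $Q_{p,q}=T_{p,q}\#T_{-p,q}$. The Gompf–Scharlemann–Thompson link $L_n$ satisfies $L_n\approx L(3,2;\frac{2n}{2n+1})$. If $L_n$ is stably trivial, then
$$\langle x,y\mid xyx=yxy,\ x^n=y^{n+1}\rangle$$
is stably Andrews–Curtis trivial. This is open for $n\ge3$; see [FM].

### Previous results

* Diao [D] proved that $L(3,2;4/d)$ is **stably** trivial for every odd $d$. That paper reports triviality for $d=5$ and experimental evidence for other small $d$. Romary and Zupan [RZ] had shown that the associated presentations are Andrews–Curtis trivial.
* The links $L_n$ with $n\le2$ are trivial. So are the links $L(2k+1,2;2/d)$, by the work *Knots in the fiber* reported in [DPY] and [MZ2].
* Diao, Pan and Yan [DPY] verified by computer that $L_n\approx L(n+1,n;2/3)$ for $2\le n\le36$. They conjectured, and checked for small $m$, that
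$$L\big(3,2;\tfrac4{4m\pm1}\big)\approx L\big(2m\pm1,2;\tfrac23\big),\qquad L\big(3,2;\tfrac6{6m\pm1}\big)\approx L\big(3m\pm1,3;\tfrac23\big).\tag{1}$$
* Meier, Schirmer and Zupan [MSZ] proved that an $n$-component R-link of tunnel number $n$ becomes trivial **after adding one unknot**. This is the criterion used in [D].

### New results

For $Q=Q_{3,2}$, the slope $c/d$ determines three curves $V_{c/d},V'_{c/d},V''_{c/d}$ in the fiber, and $L(3,2;c/d)=V_{c/d}\cup V'_{c/d}$.

**Theorem A.** *For every odd $d$, the link $L(3,2;4/d)$ is handleslide equivalent to the 2-component unlink. The same holds for every 2-component sublink of $Q\cup V_{4/d}\cup V'_{4/d}\cup V''_{4/d}$.*

**Theorem B (reciprocity).** *Let $k,m\ge1$, $n\ge2$ and $\varepsilon=\pm1$, with $nm+\varepsilon\ge2$. Then*
$$L\Big(2k+1,\,2;\ \frac{2n}{2nm+\varepsilon}\Big)\ \approx\ L\Big(nm+\varepsilon,\,n;\ \frac{2k}{2k+1}\Big).$$

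**Corollary.**

1. *The conjectured equivalences (1) hold, and $L_n\approx L(n+1,n;2/3)$ for all $n\ge2$.*
2. *For odd $d\ge5$, $L(5,2;4/d)\approx L_{\lfloor d/4\rfloor}$. In particular, $L(5,2;4/d)$ is stably trivial for $d=5,7,9,11$.*
3. *For $k\ge1$, $L(2k+1,2;4/5)\approx L(2k+1,2;4/7)\approx L_k$.*

Thus extending Theorem A, even stably, to all the links $L(p,2;4/d)$ for any one odd $p\ge5$ would settle an open case of the stable Andrews–Curtis problem. We do not decide those cases.

**Theorem C.** *Every $n$-component R-link of tunnel number at most $n$ is handleslide equivalent to the unlink.*

The three proofs are independent of each other and of [D]. Theorem C, combined with the tunnels found in [D], gives a second proof that $L(3,2;4/d)$ is trivial for $d\ge5$.

The Seifert model and its twists come from [GST, S, MZ1]. Finding an unknot in the fiber is also the strategy of the known case $c=2$. Lemma 2 is in the spirit of the torus twisting arguments of [Go, MZ1].

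## 2. Preliminaries

Write $S^3(Z)$ for surgery on a framed link $Z$. Curves on a surface carry the surface framing. The knot dual to a surgery curve $\kappa$ is denoted $\kappa^*$, and is framed so as to undo the surgery. The prefix $D$ denotes doubling. We use three standard facts.

**(F1)** If framed links $B,B'\subset S^3\setminus Z$ are isotopic in $S^3(Z)$, then $Z\cup B\sim Z\cup B'$. Indeed, each passage through $Z^*$ is a slide over $Z$.

**(F2)** A knot with a surgery to $S^1\times S^2$ is unknotted [Ga]. A 2-component R-link with an unknotted component is trivial [GST, Proposition 3.2].

**(F3)** Let $N'$ be obtained from a 3-manifold $N$ by attaching a 2-handle along $\gamma\subset\partial N$. Then surgery on $\gamma$ turns $DN=\partial(N\times I)$ into $DN'=\partial(N'\times I)$. The surgery takes place in $\nu(\gamma)\times I$, and $\gamma^*$ is the double of the cocore of the handle.

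### The links

We recall the construction of [MZ1], with its slope convention. The exterior $E$ of $T_{p,q}$ has a fiber surface $F^+$ with periodic monodromy $r$. Parametrize $C=\partial F^+$ as $\mathbb R/pq\mathbb Z$ so that $r$ acts on it by adding $1$. Let $\hat F=F^+\cup_CF^-$ be the double, with the doubled action of $r$. Then
$$Y=Y_{p,q}=DE=(\hat F\times\mathbb R)\big/\big((w,t)\sim(rw,t+1)\big).$$
The meridian of $T_{p,q}$ is $\mu=\{(t,t)\}\subset (C\times\mathbb R)/\!\sim$, framed by $\partial E$. By (F3), surgery on $\mu$ gives $S^3$, with $\mu^*=Q=Q_{p,q}$.

Identify $\hat F$ with the level $t=\eta$ for a small $\eta>0$. Puncturing it at its intersection with $\mu$, the point $\eta\in C$, gives the fiber $F$ of $Q$.

The lines $\{w\}\times\mathbb R$ give a Seifert fibration of $Y$ over a sphere $S$ with cone points of orders $p,q,p,q$. Let $\lambda_\infty\subset S$ be the image of $\partial E$. Let $\lambda_0$ be the double of an arc separating the cone points in the base of $E$. These curves determine slopes $\lambda_{c/d}$ on $S$. The curve $\lambda_{c/d}$ separates the two $p$-points from the two $q$-points exactly when $c$ is even.

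For even $c$, the preimage $\Lambda_{c/d}\subset\hat F$ of $\lambda_{c/d}$ cuts $\hat F$ into planar pieces, so it determines a handlebody $H_{c/d}$. The link $L(p,q;c/d)$ is a cut system of $H_{c/d}$ lying in $F$. Write $V_{c/d}$ for a component of $\Lambda_{c/d}$. Both $L(p,q;c/d)$ and $Q\cup V_{c/d}$ are R-links [MZ1]. We need the following known properties.

**(P1)** *All cut systems of $H_{c/d}$ in $F$ are handleslide equivalent.* They are related by slides and isotopies in $\hat F$. Passing one curve across the puncture is an isotopy in the punctured torus obtained by compressing $F$ along the other curves, so (F1) applies.

**(P2)** *The class of $Q\cup V_{c/d}$ under $\sim$ is well defined, and $L(p,q;c/d)\approx Q\cup V_{c/d}$.* The components of $\Lambda_{c/d}$ are parallel on the vertical torus over $\lambda_{c/d}$. Hence $Q\cup L(p,q;c/d)\approx Q\cup V_{c/d}$. Also, $Q$ bounds a disk after surgery on $L(p,q;c/d)$, so it can be split off and deleted.

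**(P3)** *A fiber-preserving diffeomorphism of $Y$ that takes $\lambda_{c/d}$ to $\lambda_{c'/d'}$ takes $V_{c/d}$ to $V_{c'/d'}$, up to framed isotopy.* Indeed, $V_{c/d}$ is the unique slope on its vertical torus that is rationally null-homologous on either side. Its framing is the torus framing.

**(P4)** *Up to handleslides, $Q\cup V_{c/d}$ depends only on $|d|$ and $\pm c \bmod 2d$, and is equivalent to its mirror image* (compare [MZ2]). Choose an $r$-invariant collar $C\times[0,1]\subset F^-$. Define $\sigma:\hat F\to\hat F$ to be the identity on $F^+$, the map $(w,u)\mapsto(w+u,u)$ on the collar, and $r$ on the rest of $F^-$. Smooth it to be the identity near $C$. It commutes with $r$, so it induces a diffeomorphism of $Y$ fixing a neighborhood of $\mu$. This covers a Dehn twist about $\lambda_\infty$, and so sends $c/d$ to $(c\pm2d)/d$.

The reflection of $DE$ and the doubled strong inversion of $E$ both preserve $\mu$ and send $c/d$ to $-c/d$. The first reverses the orientation of $S^3$, and the second preserves it. This proves (P4). The reflection also preserves $F$, so $L(p,q;-c/d)$ is the mirror image of $L(p,q;c/d)$.

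## 3. Proof of Theorem A

Let $(p,q)=(3,2)$. We will find a nonseparating meridian of $H_{4/d}$ that is unknotted in $S^3$.

### Three curves

The surface $F^+$ is a hexagonal torus with a central disk removed, and $r$ is its order six rotation. There are three disjoint, pairwise nonparallel arcs $\alpha_i=r^i\alpha_0$, for $i=0,1,2$, passing through the midpoints of the sides of the hexagon. The endpoints of $\alpha_i$ are $i$ and $i+3$ in $C=\mathbb R/6\mathbb Z$. Put $U_i=D\alpha_i$. Then $\Lambda_0$ consists of two parallel copies of each $U_i$.

Cutting $F^+$ along $\alpha_0\cup\alpha_2$ gives an octagon in which $[2,3]$ and $[5,6]$ are opposite sides. Choose:

* an arc $\delta$ in this octagon from $5/2$ to $11/2$;
* a parallel copy $\alpha$ of $\alpha_0$, from $1/4$ to $11/4$, disjoint from $\delta\cup\alpha_2$;
* a simple closed curve $a\subset F^+$ that misses $\alpha_0\cup\alpha$ and meets $\delta$ once.

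The curve $a$ is a core of the annulus obtained by cutting $F^+$ along $\alpha_0$. The arcs $\alpha,\delta,\alpha_2$ are disjoint and pairwise nonparallel. Take all arcs to be products in the collar of $C$, and define curves in $F$ by
$$X=D\alpha,\qquad J=D\delta,\qquad K=\partial\nu_F(J\cup a).$$
Then $X\cup J$ is a cut system of $H_0\cong F^+\times I$, the curve $X$ is parallel to $U_0$ in $\hat F$, and $K$ separates $J$ from $X$.

The curve $\sigma^2U_0$ consists of $\alpha_0$ in $F^+$, a copy of $\alpha_2$ in $F^-$, and two collar arcs lying over $[0,2]$ and $[3,5]$. Of the four endpoints of $\alpha\cup\delta$, only $1/4$ lies in these intervals. Therefore
$$\sigma^2U_0\ \text{ misses } J\cup a\cup K\ \text{ and meets } X\text{ once}.\tag{2}$$

**Lemma 1.** *The knot $X$ is unknotted, and is isotopic to $J$ in $S^3\setminus K$.*

*Proof.* Extend $F^+$ to a Seifert surface $G$ of the trefoil. Let $B_0$ be the ball complementary to the union of $E$ and the 2-handle attached along $\mu$. It is a thin neighborhood of a long subarc of the trefoil. By (F3), $(S^3,F)$ is the double of $(S^3\setminus B_0,\ G\setminus B_0)$.

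The ends of $\alpha$ and $\delta$ alternate along the boundary of the disk $G\cap B_0$. Join them inside this disk by an H-shaped tree with crossbar $e$. This gives a theta graph with edges $\bar\alpha,\bar\delta,e$, where $\bar\alpha$ and $\bar\delta$ extend $\alpha$ and $\delta$.

Identify $H_1(G)$ with $H_1(F^+,C)$. The two choices of tree give the two classes $[\alpha]\pm[\delta]$ for the cycle $a'=\bar\alpha\cup\bar\delta$. Since $\alpha,\delta,\alpha_2$ are disjoint and nonparallel, we can choose the tree so that $[a']=\pm[\alpha_2]$.

The cycle $\bar\alpha\cup e$ is parallel to $a$, and both have class $\pm[\alpha_0]$. Choose an annulus $N_1\subset G$ containing both and meeting $a'$ in one spanning arc. Let $N_2$ be a thin annulus around $a'$.

We claim that $N_1\cup N_2$ is a plumbing of two Hopf bands. The group $H_1(G)$ is free of rank one over $\mathbb Z[r_*]\cong\mathbb Z[e^{\pi i/3}]$, and its six module generators are the classes $\pm[\alpha_i]$. In the standard description of $G$ as a Hopf plumbing, the monodromy carries one core to the other. The cores therefore represent $u$ and $\pm r_*u$ for a generator $u$. Applying a power of the monodromy, which is realized by an ambient isotopy, makes these classes $\pm[\alpha_2]$ and $\pm[\alpha_0]$. A pair of curves meeting once in a punctured torus is determined up to isotopy by its homology classes. This proves the claim.

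It follows that $\bar\alpha\cup e$ is unknotted. So is $X$, the connected sum of this knot and its mirror image.

It also follows that $a'$ bounds a disk $\Delta$ on the $N_2$ side of the plumbing sphere. The interior of $\Delta$ misses $N_1$, and hence misses $a\cup e$. Along $a'\cap N_1$, the disk is transverse to $G$.

The H-shaped tree is unknotted in $B_0$, and $a$ misses $B_0$. By uniqueness of regular neighborhoods, we may assume that $\Delta\cap B_0$ consists of two half-disks along the two arcs of $a'\cap B_0$. The rest of $\Delta$ is a rectangle whose sides are $\alpha$, $\delta$ and two arcs on $\partial B_0$. Its double is an annulus $R$ with $\partial R=X\cup J$ that meets $a$ only at the point $a\cap J$.

Both $R$ and $F$ induce the zero framing on $J$, because $X\cup J$ is an R-link. They are transverse at $a\cap J$. We can therefore adjust $R$ near $J$, away from that point, to be transverse to $F$ along all of $J$. Now $R$ meets a thin neighborhood $\nu_F(J\cup a)$ only in $J$. So $R$ misses $K$ and provides the isotopy. ∎

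### Twisting

Put $X_0=\sigma^{-2}X$, $J_0=\sigma^{-2}J$ and $K_0=\sigma^{-2}K$. Since $\sigma$ extends to an orientation-preserving diffeomorphism of $(S^3,F)$, Lemma 1 holds for these curves too. By (2), $U_0$ misses $J_0\cup K_0$ and meets $X_0$ once.

Take $\eta$ small, and choose a thin $r^3$-invariant annulus $\mathcal A=\mathbb R/\mathbb Z\times[-\eta,\eta]$ around $U_0$ that misses $J_0\cup K_0$. Choose its coordinates $(\theta,s)$ so that $(0,s)$ is the point $s\in C$ and $r^3(\theta,s)=(\frac12-\theta,-s)$.

Let $f:[-\eta,\eta]\to[0,1]$ be smooth, vanish near $-\eta$, and satisfy $f(-s)=1-f(s)$. The Dehn twist
$$(\theta,s)\mapsto(\theta+f(s),s)$$
commutes with $r^3$. Together with its conjugates on $r\mathcal A$ and $r^2\mathcal A$, it defines a diffeomorphism $\tau$ of $\hat F$ that commutes with $r$.

The map $\tau$ covers a half twist about $\lambda_0$ exchanging the two cone points of order two. So it acts on slopes by $c/d\mapsto c/(d\pm c)$, for a fixed choice of sign.

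**Lemma 2.** *Let $Z\subset F$ be a simple closed curve disjoint from $\mathcal A$. Suppose that, after compressing $\hat F$ along $Z$, the annulus $\mathcal A$ is essential in a torus component $\mathbb T$. Let $B\subset F\setminus Z$ be a link. Then for every $m\in\mathbb Z$ there is a diffeomorphism $S^3(Z)\to S^3(\tau^mZ)$ taking the framed link $B$ to $\tau^mB$.*

*Proof.* The diffeomorphism $\tau^{-m}\times\mathrm{id}$ of $Y$ takes $(\mu,\tau^mZ,\tau^mB)$ to $(\mu',Z,B)$ for some framed knot $\mu'$. The knot $\mu$ meets the support of this diffeomorphism only within the arc
$$\{(0,t,t):|t|\le\eta\}\subset\mathcal A\times[-\eta,\eta].$$
So $\mu'$ is obtained from $\mu$ by replacing this arc with $\{(-mf(t),t,t)\}$. Both arcs are framed by $\partial_\theta$.

Push $Z$ from level $\eta$ down to level $0$. This isotopy misses $\mu$, $\mu'$ and $B$. Surgery on $Z$ now turns $\hat F\times[-\eta,\eta]$ into the product of the compressed surface with $[-\eta,\eta]$, with a 1-handle attached at each end. In particular, the surgered manifold $Y(Z)$ contains a product $\mathbb T\times[-\eta,\eta]$ extending $\mathcal A\times[-\eta,\eta]$. This product meets $\mu$ only in the displayed arc.

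Since $\mathcal A$ is essential in $\mathbb T$, rotation in $\theta$ extends to a circle action on $\mathbb T$. Rotate each $\mathbb T\times\{t\}$ by $-mf(t)$. This map is the identity near both ends, so it extends by the identity over $Y(Z)$. It fixes $B$ and takes $\mu$ to $\mu'$, preserving framings. Surgery on $\mu$ and on $\mu'$ gives the required diffeomorphism. ∎

*Proof of Theorem A.* Let $X_m,J_m,K_m$ be the images of $X_0,J_0,K_0$ under $\tau^m$. The map $\tau^m\sigma^{-2}$ sends the slope $0/1$ to $\pm4/(1\pm4m)$, with signs independent of $m$. Given odd $d$, we can choose $m\in\mathbb Z$ so that this slope is $\pm4/d$. Mirror images of trivial links are trivial, so we may assume it is $4/d$.

Then $X_m\cup J_m$ is a cut system of $H_{4/d}$, and $X_m$ is isotopic in $\hat F$ to a component of $\Lambda_{4/d}$.

Lemma 2 applies to both $Z=J_0$ and $Z=K_0$. In each case, the compressed surface has a torus component containing $U_0$ and $X_0$, and these curves meet once.

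Taking $Z=J_0$ gives $S^3(J_m)\cong S^3(J_0)\cong S^1\times S^2$, since $J_0$ is unknotted by Lemma 1. By (F2), $J_m$ is unknotted and $X_m\cup J_m$ is trivial. By (P1), every cut system of $H_{4/d}$ in $F$ is trivial. This covers the three sublinks that do not contain $Q$.

The other three are equivalent to $Q\cup X_m$ by (P2). The part of $F$ between $Q$ and $K_m$ is a twice-holed torus in which $X_m$ is nonseparating. It compresses to an annulus in $S^3(X_m)$, so (F1) gives
$$Q\cup X_m\sim K_m\cup X_m.$$
By Lemma 1, the 0-framed knots $X_0$ and $J_0$ are framed isotopic in $S^3(K_0)$. Lemma 2, with $Z=K_0$ and $B=X_0\cup J_0$, shows that $X_m$ and $J_m$ are framed isotopic in $S^3(K_m)$. Hence
$$K_m\cup X_m\sim K_m\cup J_m.$$
The last link is an R-link with an unknotted component, so it is trivial by (F2). ∎

## 4. Proof of Theorem B

We construct a two-component surgery description of $S^3$ and perform the two surgeries in either order. This identifies the dual link with each side of the theorem.

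Let $M$ be an orientable Seifert space over a disk with two cone points. A *tunnel* for $M$ is a properly embedded arc whose exterior is a handlebody. One example is a spanning arc $e_0$ of the essential vertical annulus. Doubles of arcs carry the doubled framing. For $M=E$, we have $De_0=V_0$.

**Lemma 3.** *If surgery on $\kappa\subset DM$ gives $S^3$ and $e$ is a tunnel for $M$, then $\kappa^*\cup De\approx\kappa^*\cup De_0$.*

*Proof.* By the Reidemeister–Singer theorem, $e$ and $e_0$ are related through systems of arcs by isotopies, arc slides, and the addition or deletion of trivial arcs. Doubling turns these moves into isotopies in $DM$, handleslides, and the addition or deletion of split 0-framed unknots. Now apply (F1). ∎

**Lemma 4.** *Let the cone points of $M$ have coprime orders $p,q\ge2$. Suppose $\kappa\subset DM$ projects homeomorphically to a curve that has one cone point of each order on each side. Frame $\kappa$ by its vertical torus, and suppose that surgery on it gives $S^3$.*

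*Then there is a fiber-preserving diffeomorphism $(DM,\kappa)\to(Y_{p,q},\mu)$. If it takes the projection of $De_0$ to $\lambda_{c/d}$, then $\kappa^*\cup De\approx L(p,q;c/d)$ for every tunnel $e$.*

*Proof.* The vertical torus splits $DM$ into pieces $M_1$ and $M_2$. Surgery on $\kappa$ gives the connected sum of the Dehn fillings $M_i(\kappa)$, so both fillings are $S^3$. Since $\kappa$ meets each fiber of the torus once, the fibrations extend over the fillings, with the cores as regular fibers. So each $(M_i,\kappa)$ is fiber-preservingly diffeomorphic to $(E,\mu)$.

The gluing map preserves the meridian slope and the fiber slope. It also preserves the longitude, because $b_1(DM)\ge b_1(M)>0$. It therefore acts as $\pm1$ on $H_1(\partial E)$. After composing with the strong inversion if necessary, it is fiber-preservingly isotopic to the identity. This gives the diffeomorphism.

Up to isotopy in its vertical torus, $De_0$ lies in the double of a horizontal surface of $M$. So it is rationally null-homologous on either side of that torus, and it is sent to $V_{c/d}$ as in (P3). The last assertion now follows from Lemma 3 and (P2). By (P4), it does not matter whether the diffeomorphism preserves orientation. ∎

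Replacing $m$ by $\varepsilon m$ and using (P4), it suffices to prove
$$L\Big(2k+1,2;\frac{2n}{2nm+1}\Big)\approx L\Big(|nm+1|,n;\frac{2k}{2k+1}\Big)\tag{3}$$
for integers $m$ with $|nm+1|\ge2$. For the rest of this section, $E$ is the exterior of $T_{2k+1,2}$ and $Y=DE$.

### Step 1: the curve ρ

View $T_{2k+1,2}$ as a closed 2-braid in a solid torus. A meridian disk of this solid torus meets $E$ in a pair of pants $P$. Its boundary consists of two meridians $x,y$ of the knot and an outer curve $z$.

The complement in $E$ of a neighborhood of the fiber of order $2k+1$ is the mapping torus of the half-turn $\iota:P\to P$, which exchanges $x$ and $y$. The Seifert fibers are the flow lines. Let $\beta\subset P$ be the $\iota$-invariant arc from $x$ to $y$.

Let $\Sigma\subset Y$ be the double of $P$ along $x\cup y$, and put $b=D\beta$. Write $t_\gamma$ for the right-handed Dehn twist about a curve $\gamma$. The maps $t_b$ and $t_xt_y$ of $\Sigma$ can be chosen to commute with $\iota$ and to be the identity near $\partial\Sigma$. They therefore extend to fiber-preserving diffeomorphisms of $Y$. These cover a half twist about $\lambda_0$ and a full twist about $\lambda_\infty$, of the same handedness. Set
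$$g=(t_xt_y)^n\,t_b^{-m},\qquad \rho=g(x)\subset\Sigma.$$

Represent slopes on $S$ by vectors in $\mathbb Z^2$, up to sign. A half twist about $v$ acts by $w\mapsto w+\langle v,w\rangle v$, where $\langle\,,\rangle$ is the determinant form with the appropriate sign. Choose vectors $v_\infty,v_0$ for $\lambda_\infty,\lambda_0$ with $\langle v_\infty,v_0\rangle=1$. Then
$$g^{-1}v_0=(2nm+1)v_0-2n\,v_\infty.$$
The curve $x$, framed by $\Sigma$, is the framed meridian $\mu$. So by (P3),
$$g^{-1}(\rho,\ V_0)=\big(\mu,\ V_{\pm2n/(2nm+1)}\big).\tag{4}$$

We also need the shape of $\rho$. Let $I_1=I_2=[-1,1]$, and write
$$\Sigma=(P\times\partial I_2)\cup\big((x\cup y)\times I_2\big).$$
Dehn twists act on $H_1(\Sigma)$ by the same formula as above, using the intersection form. Orient the curves so that $\langle x,b\rangle=\langle y,b\rangle=1$. Then $t_b^{-m}(x)$ is the curve $x+mb$ in a neighborhood of $x\cup b$. Applying $(t_xt_y)^n$ shows that $\rho$ consists of:

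* the same $|m|$ parallel copies $\beta_j$ of $\beta$ in each of $P\times\{\pm1\}$;
* $|m|$ parallel arcs across $y\times I_2$, each making $n$ full turns;
* $|m|$ parallel arcs across $x\times I_2$, making $|nm+1|$ turns in total.

### Step 2: the curve κ

A neighborhood of the meridian disk is a ball meeting $T_{2k+1,2}$ in two straight strands. Its boundary is a two-bridge sphere for the knot, and it meets $E$ in $P\times I_1$. The four-holed bridge sphere is
$$\Pi=(P\times\partial I_1)\cup(z\times I_1).$$
Let $\kappa_0,\kappa\subset\Pi$ bound the disks separating the two strands inside and outside the ball, respectively. Thus $\kappa_0$ is the double of an arc in $P$ separating $x$ from $y$.

After attaching a 2-handle to $P\times I_1$ along $\kappa$, the rest of $E$ consists of two collars of boundary annuli. Absorbing them gives
$$(P\times I_1)\cup_\kappa(\text{2-handle})\cong E.\tag{5}$$
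This identification is the identity on $P\times\{0\}$ outside a thin collar of $z$.

### Step 3: attaching a handle along ρ

Write $S^1=I_2\cup I_3$ and consider $P\times S^1$. Close up the arcs of $\rho$ in $(x\cup y)\times I_2$ using the segments $\partial\beta_j\times I_3$. On $x\times S^1$ this gives one curve of slope $(nm+1)[x]\pm m[S^1]$. On $y\times S^1$ it gives $|m|$ parallel curves of slope $n[y]\pm[S^1]$.

Fill these two slopes with solid tori $N_x$ and $N_y$. The result is a Seifert space $M$ over a disk with cone points of orders $|nm+1|$ and $n$. The surface $P\times\{0\}$ is a section outside $N_x\cup N_y$.

The curve $\rho$ bounds a disk in $M'=(P\times I_3)\cup N_x\cup N_y$. This disk is the union of the $|m|$ rectangles $\beta_j\times I_3$, one meridian disk of $N_x$, and $|m|$ meridian disks of $N_y$. Cutting $M'$ along it has the following effect.

* The product $P\times I_3$ splits into $|m|$ pieces: a collar of $z\times I_3$ and $|m|-1$ balls.
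* The solid torus $N_y$ splits into $|m|$ balls. Each is attached to one of those pieces along one disk.
* The solid torus $N_x$ becomes one ball, attached to each of the $|m|$ pieces along one disk.

These gluings form a tree. So the cut-open manifold is a collar of the annulus $z\times I_3\subset\partial M$. Absorbing it gives
$$(P\times I_2)\cup_\rho(\text{2-handle})\cong M.\tag{6}$$
This identification is the identity on $P\times\{0\}$ outside thin collars of $x$ and $y$.

### Step 4: the two orders of surgery

Let $W=P\times I_1\times I_2$. Place the two curves in $\partial W$, with their surface framings, as
$$\kappa\subset\partial(P\times I_1\times\{0\}),\qquad \rho\subset\partial(P\times\{0\}\times I_2).$$
The points of $\kappa$ with $I_1$-coordinate zero lie over $z$, and no point of $\rho$ lies over $z$. So $\nu(\kappa)\times I_2$ misses $\rho$. In the same way, using $x\cup y$, the region $\nu(\rho)\times I_1$ misses $\kappa$. We can therefore apply (F3) to either curve without moving the other.

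First perform surgery on $\kappa$. By (5), the result is $Y$. In it, $\rho$ is the curve of Step 1, and $\kappa^*$ is the double of a tunnel for $E$. By (4), further surgery on $\rho$ gives $S^3$. Lemma 3, together with (4), (P2) and (P4), shows that the dual link satisfies
$$\rho^*\cup\kappa^*\approx L\Big(2k+1,2;\frac{2n}{2nm+1}\Big).$$

Now perform surgery on $\rho$ first. By (6), the result is $DM$, and $\rho^*$ is the double of a tunnel for $M$. The surface $\Pi$ becomes a section over the base of $DM$ with four disks around the cone points removed. Thus $\kappa$ projects homeomorphically to the base, and its framing is the vertical torus framing. The curve $\kappa_0$ has the same projection as $De_0$.

The curves $\kappa$ and $\kappa_0$ describe a knot rather than a two-component link, so they partition the four holes of $\Pi$ differently. Hence each side of $\kappa$ contains one cone point of each order. We have already seen that further surgery on $\kappa$ gives $S^3$. So Lemma 4 applies and gives
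$$\kappa^*\cup\rho^*\approx L(|nm+1|,n;c/d),$$
where the pair $(\kappa,\kappa_0)$ corresponds to $(\lambda_\infty,\lambda_{c/d})$.

The rational tangles of slopes $\infty$ and $c/d$ therefore form $T_{2k+1,2}$, up to mirror image. Comparing double branched covers gives $|d|=2k+1$ and $c\equiv\pm1\pmod d$. Since $c$ is even, $c\equiv\pm2k\pmod{2d}$. Now (P4) gives (3), proving Theorem B. ∎

*Proof of the Corollary.* For the equivalences (1), take $k=1$ and $n=2,3$. For $L_n$, take $k=m=\varepsilon=1$.

Next let $d\ge5$ be odd, and put $j=\lfloor d/4\rfloor$. Then $d=4j+1$ or $d=4(j+1)-1$. In both cases, Theorem B with $n=2$ gives
$$L(2k+1,2;4/d)\approx L\big(2j+1,2;\tfrac{2k}{2k+1}\big).$$
The case $j=1$ is part 3. For $k=2$, the right side is $L(2j+1,2;4/5)$, which is stably equivalent to $L_j$ by part 3. Since $L_1$ and $L_2$ are trivial, part 2 follows. ∎

## 5. Proof of Theorem C

We use two published results.

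**Meier–Schirmer–Zupan [MSZ, Theorem 1.2].** A $(g;k_1,k_2,k_3)$-trisection with some $k_i\ge g-1$ is a connected sum of genus one trisections.

**Freedman–Scharlemann [FS, Theorem 1.6].** Let $\Sigma$ be a Heegaard surface of a closed orientable 3-manifold. Suppose two isotopic essential spheres each meet $\Sigma$ in one circle. Then they are related by isotopies through such spheres, bubble moves, and eyeglass twists.

A *bubble move* tubes the sphere, along an arc in $\Sigma$, to the boundary of a disjoint ball containing a genus one stabilizing summand.

An *eyeglass* consists of two disjoint compressing disks on opposite sides of $\Sigma$, both disjoint from the sphere, and an arc in $\Sigma$ joining their boundaries $u$ and $v$. The arc may cross the sphere. The *eyeglass twist* is a diffeomorphism that is supported near the eyeglass and preserves each handlebody. On $\Sigma$ it is $(t_wt_u^{-1}t_v^{-1})^{\pm1}$, where $w$ is the band sum of $u$ and $v$ along the arc.

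Suppose $H_1,H_2,H_3$ are handlebodies of genus $n+1$ with common boundary $\Sigma$, such that
$$H_1\cup H_2=S^3,\qquad H_2\cup H_3=S^1\times S^2.$$
Let $\mathcal S\subset H_2\cup H_3$ be a nonseparating sphere meeting $\Sigma$ in one circle $\xi$. Complete $\xi$ to a cut system $\xi\cup L(\mathcal S)$ of $H_3$. We regard $L(\mathcal S)\subset\Sigma$ as a framed link in $S^3$.

Compressing $\Sigma$ along the disk $\mathcal S\cap H_2$ gives a surface $\Sigma_\xi\subset S^3$. Any two choices of $L(\mathcal S)$ are related by slides and isotopies in $\Sigma_\xi$. So $\mathcal S$ determines $L(\mathcal S)$ up to handleslides.

**Lemma 5.** *The handleslide class of $L(\mathcal S)$ does not depend on $\mathcal S$.*

*Proof.* All nonseparating spheres in $S^1\times S^2$ are isotopic. It therefore suffices to check the two moves of Freedman and Scharlemann.

For a bubble move, the old and new disks cut $H_3$ into a solid torus and a handlebody of genus $n-1$. The union of cut systems for these two pieces represents both links.

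Now let $\psi$ be an eyeglass twist, where $u$ bounds a disk in $H_2$ and $v$ bounds a disk in $H_3$. Choose $L=L(\mathcal S)$ disjoint from $v$, together with a sublink $L'$, as follows.

* If $v$ is nonseparating in $\Sigma_\xi$, let $L$ contain a nearby parallel copy $L'$ of $v$.
* If $v$ separates $\Sigma_\xi$, let $L'$ be the part of $L$ on the side not containing $u$. It may be empty.

In both cases $L'$ misses $u$, and $v$ bounds a disk in the surface obtained by compressing $\Sigma$ along $\xi\cup L'$. Put $L''=L\setminus L'$.

Since $L'$ misses $u$, we can push it into $H_2$ to a link $\tilde L'$ outside the support of $\psi$. Thus $L$ is isotopic in $H_2$ to $\tilde L'\cup L''$. Applying $\psi$ to this isotopy shows that $L(\psi\mathcal S)=\psi(L)$ is isotopic to $\tilde L'\cup\psi(L'')$.

After surgery on $\tilde L'$ in $H_2$, the curves of $\xi\cup L'$ bound disjoint disks there. Hence $v$ bounds a disk there too. So the surface $\Sigma_v$, obtained by compressing $\Sigma$ along $v$, embeds in $S^3(\tilde L')$.

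In $\Sigma_v$, the curve $w$ is isotopic to $u$ and the twist $t_v$ is trivial. Hence $L''$ and $\psi(L'')$ are isotopic in $\Sigma_v$. By (F1), $L\sim\psi(L)$. ∎

*Proof of Theorem C.* Choose a system of $n$ tunnels for $L$. Let $H_2$ be a regular neighborhood of $L$ and these tunnels, and let $H_1$ be its complement. Let $H_3$ be the result of surgery on $L$ in $H_2$. These are handlebodies of genus $n+1$, and
$$H_1\cup H_2=S^3,\qquad H_2\cup H_3=S^1\times S^2,\qquad H_3\cup H_1=\#^nS^1\times S^2.$$

One tunnel can be deleted without disconnecting the graph. Its meridian bounds a disk in both $H_2$ and $H_3$, giving a nonseparating sphere $\mathcal S$. The framed longitudes of $L$ complete this meridian to a cut system of $H_3$. So $L(\mathcal S)=L$.

As in [MSZ], the three handlebodies define an $(n+1;0,1,n)$-trisection, which is a connected sum of genus one trisections. Since $k_1=0$, no summand is $S^1\times S^3$. Since the Euler characteristic is $2$, no summand is then $\pm\mathbb{CP}^2$. So in one summand $H_2$ and $H_3$ have the same meridian, and in the other $n$ summands $H_1$ and $H_3$ have the same meridian.

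The first summand gives a nonseparating sphere $\mathcal S'$ for which $L(\mathcal S')$ bounds disjoint disks in $H_1$. Thus $L(\mathcal S')$ is a 0-framed unlink. By Lemma 5, $L\sim L(\mathcal S')$. ∎
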